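# A direct proof that two conditional information inequalities fail for almost entropic points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaced and Romashchenko proved that two conditional information inequalities, valid for all distributions, fail for limits of entropy profiles. We give a short, self-contained proof. Four random variables are defined by explicit formulas modulo 3, and one union bound shows that they refute both inequalities. In the limit, both right-hand sides are exactly zero.

## 1. The theorem and previous work

All random variables take finitely many values. Logarithms and entropies are to base 3. The *profile* of $(a,b,c,d)$ is the vector of entropies of its 15 nonempty subtuples. A limit of profiles is called *almost entropic*, or asymptotically entropic. Conditional entropies and mutual informations are linear functions of the profile, so they are defined at such limits.

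The following implications hold for all distributions:

$$
I(a:b|c)=I(a:b)=0\ \Longrightarrow\ I(c:d)\le I(c:d|a)+I(c:d|b), \tag{I1}
$$

$$
I(a:b|c)=H(c|a,b)=0\ \Longrightarrow\ I(c:d)\le I(c:d|a)+I(c:d|b)+I(a:b). \tag{I3}
$$

The first is due to Zhang and Yeung [1], the second to Kaced and Romashchenko [2]. They are inequalities (1) and (3) of [3]. The main theorem of that paper [3, Theorem 2], which also appears in the journal version [4], states that **neither implication holds for all almost entropic points**.

The proof in [3] starts with a line, a parabola and their intersection points over a large field $\mathbb F_q$. This distribution satisfies the hypotheses only approximately, so it must be repaired.

- For (I1), one takes many independent copies and replaces one variable by a hash given by the Slepian–Wolf theorem.
- For (I3), one conditions on another such hash, using the Chan–Yeung theorem on quasi-uniform distributions.

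One then bounds the effect of each repair on the profile, passes to the limit, and takes $q$ large. A combination of the two repairs is sketched in [3, Proposition 1].

The repairs can be stated more briefly using the polymatroid operations of Matúš and Csirmaz [6, Lemmas 1 and 3]. This moves the coding argument into Matúš's convolution theorem [5, Theorem 2]. I know of no earlier proof that avoids a general coding theorem of this kind.

We prove the following statement from scratch.

**Theorem.** *For every positive multiple $n$ of $20$ there are random variables $a,b,c,d$ with $H(a,b,c,d)\le 4n$ and*

$$
I(a:b|c)=I(c:d|a)=I(c:d|b)=0,\qquad I(a:b)=H(c|a,b)=O(1),\qquad I(c:d)\ge \frac{n}{100}.
$$

*Consequently, there is an almost entropic point at which*

$$
I(a:b|c)=I(a:b)=H(c|a,b)=I(c:d|a)=I(c:d|b)=0\qquad\text{and}\qquad I(c:d)\ge\frac1{100}.
$$

*This point violates both (I1) and (I3).*

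**What is new.** The proof uses one construction over one fixed field and has no repair stage. It needs no Slepian–Wolf theorem, typical sequences, quasi-uniform distributions or perturbation estimates. Beyond the basic properties of entropy, it uses only the inequalities of Jensen and Chebyshev.

The conclusion is also stronger than that of [3] in two ways. The right-hand sides are exactly zero in the limit, where [3] bounds them by $O((\log q)/q)$. Before normalization, the hypotheses hold with error $O(1)$ rather than $o(n)$.

## 2. Proof

Let $F=\mathbb F_3$ and $k=0.65\,n$. The constant is chosen so that

$$
\log 2=0.6309\ldots<0.65<2/3 .
$$

Vectors in $F^n$ are multiplied coordinatewise. Fix linear maps $R\colon F^k\to F^n$ and $L\colon F^n\to F^k$. Steps 1–3 hold for all such maps, and Step 4 chooses them.

Let $x,y\in F^k$ and $s,t\in F^n$ be independent and uniform. Define

$$
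\begin{aligned}
a&=(s,\alpha), &\qquad \alpha&=x+L(s\cdot Ry),\\
b&=(t,\beta), & \beta&=x+L(t\cdot Ry),\\
c&=(x,y),\\
d&=(d_0,d_1), & d_0&=x-L(s\cdot t),\qquad d_1=Ry+s+t .
\end{aligned}
$$

In each of $a,b,d$, the component in $F^n$ is uniform and does not involve $x$. The summand $x$ makes the other component uniform and independent of it. Also, $(a,b,c)$ and $(x,y,s,t)$ determine each other. Hence

$$
H(a)=H(b)=H(d)=n+k,\qquad H(a,b,c)=H(a,b,c,d)=2(n+k)\le 4n. \tag{$*$}
$$

**Step 1: three conditional independences.** Given $c$, the variables $a$ and $b$ are functions of the independent vectors $s$ and $t$ respectively. So $I(a:b|c)=0$.

The identity
$$d_0=\alpha-L\big(s\cdot(d_1-s)\big)$$
shows that $d$ is a function of $(a,d_1)$. The summand $t$ makes $d_1$ independent of $(x,y,s)$, and hence of $(a,c)$. Therefore $I(c:d|a)=I(c:d_1|a)=0$. By symmetry, $I(c:d|b)=0$.

**Step 2: $I(c:d)$ is large.** Given $c$, the variable $d$ is determined by $s+t$ and $s\cdot t$, and hence by the $n$ unordered pairs $\{s_i,t_i\}$. There are six unordered pairs of elements of $F$, repetitions allowed. So $H(d|c)\le n\log 6$, and $(*)$ gives

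$$
I(c:d)\ \ge\ n+k-n\log 6\ =\ k-n\log 2\ \ge\ n/100 .
$$

**Step 3: the two remaining quantities are equal.** By $(*)$ we have $H(a)+H(b)=H(a,b,c)$. Subtracting $H(a,b)$ gives $I(a:b)=H(c|a,b)$.

For $u\in F^n$ put
$$N(u)=\#\{v\in F^k:\ L(u\cdot Rv)=0\}.$$
Given $(a,b)$, the vector $y$ solves the linear system $L((s-t)\cdot Ry)=\alpha-\beta$, which has $N(s-t)$ solutions. Each solution $y$ determines $x$. Thus

$$
I(a:b)=H(c|a,b)\le \mathbb E_{s,t}\log N(s-t).
$$

**Step 4: choosing $L$ and $R$.** Choose the two matrices independently and uniformly at random.

Suppose $u$ has at least $k$ nonzero coordinates, and let $v\neq0$. Then $Rv$ is uniform, so $u\cdot Rv=0$ with probability at most $3^{-k}$. If $u\cdot Rv\ne0$, then $L$ maps it to zero with probability $3^{-k}$. Summing over $v$ gives

$$
\mathbb E_{L,R}\,N(u)\le 1+3^k\cdot 2\cdot 3^{-k}=3 .
$$

By Jensen's inequality, $\mathbb E_{L,R}\log N(u)\le1$. For all other $u$ we use the trivial bound $\log N(u)\le k$.

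The number of nonzero coordinates of $s-t$ is binomial, with mean $2n/3=k+n/60$ and variance $2n/9$. By Chebyshev's inequality, it is less than $k$ with probability at most $800/n$. Therefore

$$
\mathbb E_{L,R}\,\mathbb E_{s,t}\log N(s-t)\le 1+800k/n=O(1).
$$

Fix $L$ and $R$ for which the inner expectation is at most its average. Together with Steps 1–3, this proves the first assertion.

**Step 5: the limit.** Toss an independent coin that shows heads with probability $1/n$. On heads, keep $(a,b,c,d)$. On tails, replace all four variables by a new symbol.

Every nonempty subtuple now reveals the coin. Its new entropy is therefore its old entropy divided by $n$, plus the entropy of the coin, which tends to $0$. By $(*)$ the new profiles are bounded, so a subsequence converges. The limit is almost entropic, and by the first assertion it has all the stated properties. ∎

## 3. Remarks and credits

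**Origin of the formulas.** For $n=k=1$ and $L=R=\mathrm{id}$, the variable $c$ is the line $X\mapsto x+yX$, and $a,b$ are two points on it. The variable $d$ is the parabola $X\mapsto d_0+d_1X-X^2$ through these points. This is the configuration of Kaced and Romashchenko [3], with the leading coefficient fixed. The new idea is to insert $L$ and $R$ into its defining formulas, where they preserve the three conditional independences exactly.

Step 4 is the standard first-moment estimate for random linear codes on an erasure channel, in the spirit of Elias [7]. The coin in Step 5 is the scaling device of Zhang and Yeung [1].

**Why three field elements suffice.** The two points coincide in about a third of the coordinates. Taking $k/n<2/3$ makes these coincidences harmless. Forgetting the order of the two points keeps $I(c:d)$ linear in $n$ as long as $k/n>\log_3 2$. The two requirements are compatible because $2^3<3^2$.

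**The other results of [3].** The Theorem gives a single point violating both inequalities, which is [3, Proposition 1]. It also shows that (I1) and (I3) are essentially conditional [3, Theorem 1]. Indeed, if fixed multiples of the constrained quantities are added to either right-hand side, that side remains $O(1)$ on our distributions, while $I(c:d)\ge n/100$.

## References

1. Z. Zhang and R. W. Yeung, A non-Shannon-type conditional inequality of information quantities, *IEEE Trans. Inform. Theory* 43 (1997), 1982–1986.
2. T. Kaced and A. Romashchenko, On essentially conditional information inequalities, *Proc. IEEE ISIT* 2011, 1935–1939. arXiv:1103.2545.
3. T. Kaced and A. Romashchenko, On the non-robustness of essentially conditional information inequalities, *Proc. IEEE Information Theory Workshop* 2012. arXiv:1207.5458.
4. T. Kaced and A. Romashchenko, Conditional information inequalities for entropic and almost entropic points, *IEEE Trans. Inform. Theory* 59 (2013). arXiv:1207.5742.
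5. F. Matúš, Two constructions on limits of entropy functions, *IEEE Trans. Inform. Theory* 53 (2007), 320–330.
6. F. Matúš and L. Csirmaz, Entropy region and convolution, *IEEE Trans. Inform. Theory* 62 (2016), 6007–6018. Lemma numbers refer to arXiv:1310.5957.
7. P. Elias, Coding for two noisy channels, *Third London Symposium on Information Theory*, 1955.
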